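\documentclass[12pt]{article}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition*}{Definition}

\def\F{\mathbb{F}}
\def\R{\mathbb{R}}

\begin{document}
\title{Quadratic expanders over arbitrary fields beyond the exponent $3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pham, Vinh, and De Zeeuw showed that a non-degenerate quadratic polynomial in three variables takes $\gg N^{3/2}$ values on any product of three sets of size $N\le p^{2/3}$ in a field of characteristic $p$.
We improve the exponent for all such polynomials outside one explicit family.
For $N\le p^{1/2}$, and up to logarithms, we obtain $8/5$ for a generic quadratic, $5/3$ for $xy+yz+zx$, $20/13$ for $xy+z$ and $x(y+z)$, and $59/39$ for $(x-y)^2+z$.
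In all but the last of these examples, a power gain persists up to $N=p^{2/3-\varepsilon}$.

As applications, we improve the known bounds on $|AA+A|$ and $|A(A+A)|$ in positive characteristic, and we show that $xy+yz+zx$ takes $\gg p$ values on sets of size $p^{5/8+\varepsilon}$.
\end{abstract}

\section{Introduction}\label{sec:intro}
Throughout, $\F$ is a field and $p$ is its characteristic, with $p=\infty$ and $1/p=0$ in characteristic zero.
The notation $X\ll Y$ or $Y\gg X$ means that $X\le KY$ for an absolute constant $K$.
When sets of size $N$ are being considered, $X\lesssim Y$ or $Y\gtrsim X$ means that $X\le K(\log 2N)^KY$.

We are interested in how small $f(A\times B\times C)$ can be when $f\in\F[x,y,z]$ is quadratic and $A,B,C\subset\F$ are arbitrary sets of size $N$.
Call $f$ \emph{non-degenerate} if it involves all three variables and cannot be written as $g(h(x)+k(y)+l(z))$.
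For such $f$, Pham, Vinh, and De Zeeuw \cite{PVZ} deduced from Rudnev's point-plane theorem \cite{R} that
\begin{equation}\label{eq:pvz}
|f(A\times B\times C)|\gg\min\{N^{3/2},p\}.
\end{equation}
The cases $xy+z$ and $x(y+z)$ are due to Roche-Newton, Rudnev, and Shkredov \cite{RRS} and to Aksoy Yazici, Murphy, Rudnev, and Shkredov \cite{AMRS}.

Larger exponents are known when the sets are related to each other.
Over $\R$, Stevens and Warren \cite{SW} obtained $129/85$ for $AA+A$, and Roche-Newton \cite{RN} obtained $20/13$ for $A/A+A$ with $A$ positive.
Recently Lewko \cite{L} proved the Szemer\'edi--Trotter theorem over every field, with an extra term depending on $p$; see also Miao and Xie \cite{MX}.
Using this, Zhi \cite{Zh1} obtained $129/85$ for $AA+A$ and $32/21$ for $A(A+A)$ over any field, for $|A|\le p^{1/2}$.
For three unrelated real sets, Raz \cite{Raz} passed $3/2$ for a particular family of polynomials of higher degree.
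For $AB+C$, $A(B+C)$, and $(A-B)^2+C$ in positive characteristic, we are not aware of any improvement on \eqref{eq:pvz}.

Suppose that $p\ne2$. After passing to the algebraic closure, and permuting and rescaling the variables, a non-degenerate quadratic becomes
\begin{equation}\label{eq:normal}
f=m(x,y,z)+r(x)+s(y)+t(z),\qquad m\in\{xy,\ x(y+z),\ (x+y+z)^2\},
\end{equation}
according to whether it has one, two, or three mixed terms. Here $r,s,t$ have degree at most two.

\begin{definition*}
The polynomial $f$ is \emph{exceptional} if $m=(x+y+z)^2$ and at most one of $r,s,t$ has degree two.
\end{definition*}

\begin{theorem}\label{thm:main}
Let $f\in\F[x,y,z]$ be a non-degenerate quadratic polynomial that is not exceptional.
If $A,B,C\subset\F$ have size $N\le p^{1/2}$, then
\[|f(A\times B\times C)|\gtrsim N^{\frac32+\frac1{78}}.\]
\end{theorem}

For most $f$ both the exponent and the range of $N$ are better, as the following more detailed statement shows. Its first case is the generic one.

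\begin{theorem}\label{thm:cases}
Let $f$ be a non-degenerate polynomial of the form \eqref{eq:normal}, let $A,B,C\subset\F$ have size $N\le p^{2/3}$, and put $D=f(A\times B\times C)$.
\begin{enumerate}
\item[(i)] If $m=(x+y+z)^2$ and at least two of $r,s,t$ have degree two, then
\[|D|\gtrsim\min\{N^{8/5},\,N^{6/5}p^{1/5}\}.\]
\item[(ii)] If $m=x(y+z)$ and both $s,t$ have degree two, or if the quadratic part of $f$ is a multiple of $xy+yz+zx$, then
\[|D|\gtrsim\min\{N^{5/3},\,N^{4/3}p^{1/6},\,p\}.\]
\item[(iii)] If $m=x(y+z)$, exactly one of $s,t$ has degree two, and $N\le p^{1/2}$, then $|D|\gtrsim N^{19/12}$.
\item[(iv)] If $m=x(y+z)$ and neither of $s,t$ has degree two, or if $m=xy$ and at most one of $r,s$ has degree two, then
\[|D|\gtrsim\min\{N^{20/13},\,N^{9/7}p^{1/7}\}.\]
\item[(v)] If $m=xy$, both $r,s$ have degree two, and $N\le p^{1/2}$, then $|D|\gtrsim N^{59/39}$.
\end{enumerate}
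\end{theorem}

Parts (i), (ii), and (iv) beat \eqref{eq:pvz} by a power of $N$ whenever $N\le p^{2/3-\varepsilon}$.
No gain is possible for $p^{2/3}\le N\le p$, since $D$ may lie in the prime field.

We do not prove an improvement for the exceptional family, although we expect one to hold.
This family contains $(x+y+z)^2+y$, which is really a two-variable polynomial when $A=C$ is an arithmetic progression.
We also do not expect our exponents to be optimal.
The exponent $2-o(1)$ is impossible in general, because Roche-Newton, Schildkraut, and Warren \cite{RSW} found real sets with $|AA+A|\ll|A|^{2-c}$.

\paragraph{Consequences.}
Part (iv) gives new bounds even for equal sets, where it improves the exponents $129/85$ and $32/21$ of \cite{Zh1} and extends the exponent of \cite{RN} to all fields.

\begin{corollary}\label{cor:one}
If $A\subset\F\setminus\{0\}$ has size $N\le p^{13/23}$, then each of $AA+A$, $A(A+A)$, and $A/A+A$ has size $\gtrsim N^{20/13}$.
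\end{corollary}

The bound \eqref{eq:pvz} yields $\gg p$ values once $N\ge p^{2/3}$. In case (ii) we can lower this threshold.
The exponent $5/8$ corresponds to the threshold $p^{5/4}$ of Murphy et al.\ \cite{MPPRS} for pinned distances in the plane.

\begin{corollary}\label{cor:two}
Let $p<\infty$ and $\varepsilon>0$, and let $f$ be as in Theorem \ref{thm:cases}(ii), for instance $xy+yz+zx$ or $(x-y)^2+(x-z)^2$.
If $|A|,|B|,|C|\ge p^{5/8+\varepsilon}$, then $|f(A\times B\times C)|\ge c_\varepsilon p$, where $c_\varepsilon>0$ depends only on $\varepsilon$.
\end{corollary}

\section{Incidence bounds}\label{sec:inc}

From now on $\F$ is algebraically closed, $A,B,C$ have size $N\le p^{2/3}$, and $N$ exceeds a large absolute constant, so that $p\ne2$. For bounded $N$ our theorems are trivial. We set
\[\Theta=1+N^2/p\le 2N^{1/2}.\]
An \emph{affine map} is a map $x\mapsto ux+v$ with $u\ne0$, and we identify it with its graph.

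We use two incidence theorems. The first is \cite[Theorem 1]{L}. The second is from \cite{R}, in the form given in \cite{Z} and \cite{PVZ}.

\begin{theorem}[Lewko]\label{thm:lewko}
Any $m$ points and $n$ lines in $\F^2$ have at most $3(mn)^{2/3}+m+n+2mn/p$ incidences.
\end{theorem}

\begin{theorem}[Rudnev]\label{thm:rudnev}
Consider $n\le p^2$ points and $n$ planes in $\F^3$. If no line contains $k$ of the points while lying in $k$ of the planes, then there are $\ll n^{3/2}+kn$ incidences.
\end{theorem}

By Theorem \ref{thm:lewko}, if $k\ge4(1+m/p)$, then $\ll m^2/k^3+m/k$ lines contain at least $k$ of $m$ given points. The same holds with points and lines exchanged.
In particular, if $|X|,|Y|\le N$ and $k\ge4\Theta$, then
\begin{equation}\label{eq:rich}
\#\{\text{lines }\ell:|\ell\cap(X\times Y)|\ge k\}\ll N^4/k^3.
\end{equation}
Summing dyadically, and counting pairs of points for the lines with fewer than $4\Theta$ points, we get
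\begin{equation}\label{eq:triples}
\sum_{\ell:\ |\ell\cap(X\times Y)|\ge2}|\ell\cap(X\times Y)|^3\lesssim N^4\Theta.
\end{equation}

The next two lemmas collect familiar consequences of such bounds. Part (a) of the first is the count of right angles by Pach and Sharir \cite{PS1}.

\begin{lemma}\label{lem:counts}
With $b_i,b_i'\in B$ and $c_i\in C$, the number of solutions of
\begin{enumerate}
\item[(a)] $(b_1-b_0)(b_2-b_0)=(b_1'-b_0')(b_2'-b_0')$ is $\lesssim N^4\Theta$;
\item[(b)] $(b_1-b_0)(b_2'-b_0')=(b_1'-b_0')(b_2-b_0)\ne0$ is $\lesssim N^4\Theta$;
\item[(c)] $(b_1-c_1)(b_2-c_2)=(b_3-c_3)(b_4-c_4)\ne0$ is $\lesssim N^6\Theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $o\in C\times C$ and $\lambda\in\F^*$, let $n(o,\lambda)$ count the points of $B\times B$, other than $o$, on the line of slope $\lambda$ through $o$.
Then $\sum n(o,\lambda)^2\lesssim N^4\Theta$.
Indeed, the terms equal to $1$ contribute at most $N^4$, and the others are covered by \eqref{eq:triples} for $X=Y=B\cup C$, with $2N$ in place of $N$.

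The count in (c) is $\sum_\lambda(\sum_o n(o,\lambda))^2\le N^2\sum n(o,\lambda)^2$.
For the other two parts take $C=B$. The count in (b) is $\sum n(o,\lambda)^2$, and the count in (a) is at most $4N^4+\sum n(o,\lambda)n(o,1/\lambda)$, to which we apply Cauchy--Schwarz.
\end{proof}

\begin{lemma}\label{lem:moments}
Let $G$ be a set of at most $n$ affine maps, let $|X|=N$, and put $R(y)=\#\{(g,x)\in G\times X:g(x)=y\}$.
\begin{enumerate}
\item[(a)] If $N\ll n\ll N^3$, then $\sum_yR(y)^2\lesssim(Nn)^{3/2}+(Nn)^2/p$.
\item[(b)] If $n\le N^2$, then $\sum_yR(y)^3\lesssim N^4n$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\sum R(y)\le Nn$ and $R(y)\le n$.
The values $y$ with $R(y)<4N(1+n/p)$ contribute $\ll N^2n(1+n/p)$ to (a) and $\ll N^3n(1+n/p)^2$ to (b). Both amounts are acceptable, the second because $p^2\ge N^3$.

For $\rho\ge4N(1+n/p)$, let $Y=\{y:\rho\le R(y)<2\rho\}$.
Theorem \ref{thm:lewko} for $X\times Y$ and $G$ gives $|Y|\ll N^2n^2/\rho^3+n/\rho$, and also $|Y|\le Nn/\rho$.
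Hence $\rho^2|Y|\ll(Nn)^{3/2}+n^2$ and $\rho^3|Y|\ll N^2n^2+n^3$. Now sum over dyadic $\rho$.
\end{proof}

For case (i) only, we also need to count rich hyperbolas.
Fixing a point and applying Theorem \ref{thm:lewko}, as in \cite{Zh2}, gives $m^3/k^4$ below, which would just recover the exponent $3/2$.
We need the stronger bound that Pach and Sharir \cite{PS2} proved over $\R$, so we include a proof.
It follows the interpolation approach of \cite{L}, which was extended to two-parameter families in \cite{LQH}.
The vanishing conditions are imposed at the points, as in list decoding \cite{GS}, and the last step is modelled on zero estimates such as \cite{Ph}.

\begin{lemma}\label{lem:hyp}
There is an absolute constant $K_0$ with the following property. If $P\subset\F^2$ has $m$ points and $K_0(1+m/p)\le k\le2\sqrt m$, then $\ll m^3/k^5$ hyperbolas $(X-u)(Y-v)=w$ with $w\ne0$ contain at least $k$ points of $P$.
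\end{lemma}
\begin{proof}
Put $e=\lceil512m/k^2\rceil$ and $d=\lfloor ke/4\rfloor$. Then $e\ll m/k^2$ and $d\ll m/k$, and for large $K_0$ we have
\[d^2\ge8me,\qquad (k-1)e>2d,\qquad e\le2d<p.\]
A polynomial in $X,Y,u,v$ has \emph{type} $(d,e)$ if its degree is at most $d$ in $(X,Y)$ and at most $e$ in $(u,v)$.
Let $\F^*$ act on $\F^4$ by
\[\lambda\cdot(X,Y,u,v)=(u+\lambda(X-u),\,v+\lambda^{-1}(Y-v),\,u,\,v).\]
Each orbit in $U=\{(X-u)(Y-v)\ne0\}$ is the product of a hyperbola with its centre $(u,v)$.
We call it the \emph{lift} of that hyperbola, and call it \emph{rich} if the hyperbola has at least $k$ points of $P$.

The derivation $\partial=(X-u)\partial_X-(Y-v)\partial_Y$ sends type $(d,e)$ to type $(d,e+1)$.
Suppose that $Q$ has degree at most $d$ in $(X,Y)$, and let $q\in\F^4$.
Then $\lambda^dQ(\lambda\cdot q)$ is a polynomial in $\lambda$ of degree at most $2d<p$, and $\lambda\frac{\mathrm d}{\mathrm d\lambda}Q(\lambda\cdot q)=(\partial Q)(\lambda\cdot q)$.
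Counting zeros with multiplicity gives the first two of the following facts, and the third is immediate.
\begin{enumerate}
\item[(F1)] If $Q,\partial Q,\dots,\partial^{e-1}Q$ vanish at $k-1$ points of a lift, then $Q$ vanishes on that lift.
\item[(F2)] If $\partial^jQ(q)=0$ for all $j\ge0$, then $Q$ vanishes on the orbit of $q$.
\item[(F3)] If $Q$ vanishes on a lift, then so does $\partial Q$.
\end{enumerate}
For $x=(x_1,x_2)$, let $\Sigma_x$ be the hypersurface $(X-u)(Y-v)=(x_1-u)(x_2-v)$.
These hypersurfaces are irreducible and distinct, and $\Sigma_x\cap U$ is the union of the lifts of the hyperbolas through $x$.

\emph{A first polynomial.}
We look for $Q\ne0$ of type $(d,e)$ such that $(\partial^jQ)(x,u,v)$ is the zero polynomial in $u,v$ for all $x\in P$ and $j<e$.
This imposes at most $me\binom{2e+1}2$ linear conditions on $\binom{d+2}2\binom{e+2}2$ coefficients, so $Q$ exists because $d^2\ge8me$.
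By (F1), each rich lift lies in the zero set $Z(G)$ of an irreducible factor $G$ of $Q$.
There are at most $d$ factors that do not involve $u,v$, and each accounts for at most one lift. We ignore them from now on.

\emph{A second polynomial.}
For each remaining factor $G$ we find $G'$ of type $(d,e+1)$, not divisible by $G$, that vanishes on all rich lifts in $Z(G)$.
If $G\nmid\partial G$, then $G'=\partial G$ works by (F3).

Suppose that $G\mid\partial G$, so that $G\mid\partial^jG$ for all $j$. Let $e_0\in[1,e]$ be the degree of $G$ in $(u,v)$.
If $G(x,u,v)$ is the zero polynomial in $u,v$, then $Z(G)=\Sigma_x$ by (F2), so this happens for at most one $x\in P$.
For every other $x\in P$ and every $j<e$, we require that $G(x,u,v)$ divides $(\partial^jG')(x,u,v)$, with $G'$ of type $(d,e)$.
Polynomials of degree less than $2e$ span a space of dimension at most $2ee_0$ modulo $G(x,u,v)$, so there are at most $2me^2e_0$ conditions in total.
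Among the polynomials of type $(d,e)$, the multiples of $G$ have codimension at least
\[\binom{d+2}2\left(\binom{e+2}2-\binom{e-e_0+2}2\right)>\frac{d^2ee_0}4\ge2me^2e_0.\]
So some solution $G'$ is not divisible by $G$. It vanishes on the rich lifts in $Z(G)$ by (F1).

\emph{Counting.}
We use B\'ezout's theorem in $\mathbb P^2\times\mathbb P^2$ (see \cite{F}).
The closure of an irreducible variety $V\subset\F^2\times\F^2$ has a class $[V]\in\mathbb Z[\xi,\eta]/(\xi^3,\eta^3)$ with non-negative coefficients.
A lift has class $2\xi\eta^2$. A point has class $\xi^2\eta^2$, and we write $\deg$ for the coefficient of this monomial.
If $H$ has type $(d',e')$ and does not vanish on $V$, then the components $W$ of $V\cap Z(H)$ satisfy
\[\sum_Wi_W[W]\le(d'\xi+e'\eta)[V]\]
coefficientwise, where $i_W\ge1$ is the length of $\mathcal O_{V,W}/(H)$.

Put $\Xi=d\xi+(e+2)\eta$.
Every rich lift not yet accounted for lies in a component $W$ of one of the surfaces $Z(G)\cap Z(G')$, and
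\begin{equation}\label{eq:bezout}
\sum_G\sum_Wi_W[W]\le\Xi^2.
\end{equation}
Fix such a $W$, containing $n_W\ge1$ rich lifts.

Suppose first that $\partial^jH$ does not vanish on $W$ for some $H\in\{G,G'\}$ and $j\ge1$, and choose such a pair with $j$ minimal.
Let $(\mathcal O,\mathfrak m)$ be the local ring of $\F^4$ along $W$.
By the Leibniz rule, $I_i=\{h\in\mathcal O:\partial^lh\in\mathfrak m\text{ for }0\le l<i\}$ is an ideal.
We have $G,G'\in I_j$, and $\partial^{j-i}H\in I_i\setminus I_{i+1}$ for $0\le i<j$.
Hence $i_W$, which is the length of $\mathcal O/(G,G')$, is at least $j$.
By (F3), the lifts in $W$ are components of $W\cap Z(\partial^jH)$, and $\partial^jH$ has type $(d,e+1+j)$. Therefore
\[n_W\le j\deg(\xi\,\Xi\,[W])\le i_W\deg(\xi\,\Xi\,[W]).\]

If there is no such pair, then by (F2) the irreducible set $\F^*\cdot W$ lies in $Z(G)\cap Z(G')$, so it equals $W$.
Thus $W\cap U$ is a union of infinitely many lifts.
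Two of our hyperbolas share at most two points, so $W\subset\Sigma_x$ for at most two points $x$.
For any other $x$, the curve $W\cap\Sigma_x$ contains only finitely many lifts.
These correspond to isolated points of $W\cap\{X=x_1,\,Y=x_2\}$, so by two applications of B\'ezout's theorem there are at most $\deg(\xi^2[W])$ of them.
Counting incidences gives
\[(k-2)n_W\le m\deg(\xi^2[W]).\]

By \eqref{eq:bezout}, the total number of rich lifts is at most
\[d+\deg(\xi\,\Xi^3)+\frac m{k-2}\deg(\xi^2\Xi^2)=d+\Big(3d+\frac m{k-2}\Big)(e+2)^2\ll\frac{m^3}{k^5}.\qedhere\]
\end{proof}

\section{Quadratic expanding polynomials}\label{sec:exp}

We prove four lemmas, for four shapes of polynomial, and then reduce each case of Theorem \ref{thm:cases} to them.
We write $D=f(A\times B\times C)$, and $E(f)$ for the number of solutions of $f(a,b,c)=f(a',b',c')$ in $(A\times B\times C)^2$.
Cauchy--Schwarz gives $|D|\ge N^6/E(f)$.
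Note that discarding $O(N^2)$ triples from $A\times B\times C$ changes $E(f)^{1/2}$ by $O(N^2)$.

The first lemma passes to an energy in the affine group, following Rudnev and Shkredov \cite{RS}.
That energy is turned into a point-plane problem as in Petridis et al.\ \cite{PRRW}. The gain comes from the slopes lying in a sumset.

\begin{lemma}\label{lem:linear}
Let $f=x(y+z)+v(y,z)$, where $v$ has degree at most two and is not a polynomial in $y+z$. Then
\begin{equation}\label{eq:energy}
E(f)\ll N^6/p+N^{13/3}\Theta^{1/6}(\log N)^{O(1)}.
\end{equation}
\end{lemma}
\begin{proof}
The polynomial $v(y,u-y)$ is constant in $y$ for at most one value of $u$.
Discard the at most $2N$ pairs $(b,c)$ for which $b+c$ is this value or zero.
The other pairs give a set $L$ of affine maps $x\mapsto(b+c)x+v(b,c)$, each arising at most twice.
Viewed as points $(b+c,v(b,c))$, at most $2N$ elements of $L$ are collinear, because a non-zero polynomial of degree at most two has at most $2N$ zeros in $B\times C$.

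For an affine map $g$, let $k(g)=|A\cap g(A)|$ and $\mu(g)=\#\{(\ell,\ell')\in L^2:\ell^{-1}\ell'=g\}$. Then
\[E(f)\ll N^4+\sum_g\mu(g)k(g).\]
We first bound $M=\sum\mu(g)^2$.
For $\ell_i(x)=u_ix+v_i$, the equation $\ell_1^{-1}\ell_2=\ell_3^{-1}\ell_4$ says that $u_1u_4=u_2u_3$, and that the point $(u_1,v_1,u_1v_4)$ lies on the plane $Z=v_3X-u_3Y+u_3v_2$.
Fix the common value $\lambda=u_1u_4=u_2u_3$.
This gives $n_\lambda$ distinct points and $n_\lambda$ distinct planes, where $n_\lambda\le N^3\le p^2$ counts the pairs in $L^2$ whose slopes have product $\lambda$.
A line parallel to the $Z$-axis lies in none of the planes, and any other line contains at most $2N$ of the points.
We have $\sum n_\lambda\le N^4$, and $\sum n_\lambda^2\lesssim N^6\Theta$ by Lemma \ref{lem:counts}(c) for $B$ and $-C$.
So Theorem \ref{thm:rudnev} and Cauchy--Schwarz give
\[M\ll\sum_\lambda\big(n_\lambda^{3/2}+Nn_\lambda\big)\lesssim N^5\Theta^{1/2}.\]

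The maps with $k(g)<4\Theta$ contribute $\ll N^4+N^6/p$ to $\sum\mu(g)k(g)$.
By \eqref{eq:rich} and Cauchy--Schwarz, for $k\ge4\Theta$ those with $k\le k(g)<2k$ contribute
\[\ll k\min\{N^4,(MN^4/k^3)^{1/2}\}\le N^{8/3}M^{1/3}.\]
Summing over dyadic $k$ gives \eqref{eq:energy}.
\end{proof}

\begin{lemma}\label{lem:generic}
Let $f=(x+y+z)^2+\varphi(y+z)+s(y)+t(z)$, with $\deg\varphi\le2$ and $\deg s=\deg t=2$. Then $E(f)\lesssim N^{22/5}\Theta^{1/5}$.
\end{lemma}
\begin{proof}
Put $w(y,z)=\varphi(y+z)+s(y)+t(z)$, which is not constant.
With $u=b+c$ and $u'=b'+c'$, the equation $f(a,b,c)=f(a',b',c')$ says that the point $(a-a',a+a')$ lies on the curve
\begin{equation}\label{eq:curve}
(X+u-u')(Y+u+u')=w(b',c')-w(b,c).
\end{equation}
There are at most $4N^4$ solutions in which the right side is zero. Indeed, given $(a,b,c)$, there are then at most $2N$ choices of $(b',c')$ and two choices of $a'$.

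Let $\mu(\gamma)$ be the number of $(b,c,b',c')$ that give the curve $\gamma$. We claim that
\[M=\sum_\gamma\mu(\gamma)^2\lesssim N^4\Theta.\]
A second quadruple giving the same curve has the form $(b+h,c-h,b'+h',c'-h')$, where
\[w(b+h,c-h)-w(b,c)=w(b'+h',c'-h')-w(b',c').\]
If $s_2,t_2\ne0$ are the leading coefficients of $s,t$, this says that $s_2(hb-h'b')-t_2(hc-h'c')$ equals a certain function of $(h,h')$.
Let $\nu_B(h,h',\theta)$ count the pairs $(b,b')$ with $b,b+h,b',b'+h'\in B$ and $hb-h'b'=\theta$.
Define $\nu_C$ in the same way, with the conditions $c,c-h,c',c'-h'\in C$.
By Cauchy--Schwarz, $M^2\le\sum\nu_B^2\cdot\sum\nu_C^2$.
Two pairs $(b,b')$ and $(\tilde b,\tilde b')$ counted by the same $\nu_B(h,h',\theta)$ satisfy $h(\tilde b-b)=h'(\tilde b'-b')$.
This is the equation of Lemma \ref{lem:counts}(a) for the triples $(b,b+h,\tilde b)$ and $(b',b'+h',\tilde b')$.
The same applies to $C$, and the claim follows.

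Each hyperbola \eqref{eq:curve} contains at most $2N$ of the $N^2$ points.
Those with fewer than $K_0\Theta$ points contribute $\ll N^4\Theta\ll N^{22/5}\Theta^{1/5}$ to $E(f)$.
By Lemma \ref{lem:hyp}, for $k\ge K_0\Theta$ those with between $k$ and $2k$ points contribute
\[\ll k\min\{N^4,(MN^6/k^5)^{1/2}\}\le N^{18/5}M^{1/5}.\]
Summing over dyadic $k$ proves the lemma.
\end{proof}

For $xy+z$ and $x(y+z)$ the slopes can be multiplicatively structured, and the argument of Lemma \ref{lem:linear} gives nothing new.
We count triples of lines instead of pairs.
This is an affine-group version of the third-moment method that Schoen and Shkredov \cite{SS} used for convex sets.

\begin{lemma}\label{lem:affine}
Let $f=xy+\sigma(y)z+s(y)$, where $\sigma(y)=1$ or $\sigma(y)=y+\tau$ with $\tau\in\F$, and $s$ is any function. Then
\[|D|\gtrsim\min\{N^{20/13},N^{9/7}p^{1/7}\}.\]
\end{lemma}
\begin{proof}
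The claimed bound is at most $\min\{N^{5/3},p\}$, so we can assume $|D|\le\min\{N^{5/3},p/16\}$.
Then $k_0=N^2/|D|$ satisfies $k_0\ge N^{1/3}$ and $k_0\ge8\Theta$.
Remove from $B$ the at most two elements with $b\sigma(b)=0$.
Let $L$ consist of the affine maps $\ell_{b,c}(x)=bx+\sigma(b)c+s(b)$ with $(b,c)\in B\times C$. These are distinct, and each sends $A$ into $D$.

\emph{Third moments.} We show that, summing over all affine maps $g$,
\begin{equation}\label{eq:third}
\sum_g|L\cap gL|^3\lesssim N^7,\qquad\sum_g|L\cap Lg|^3\lesssim N^7.
\end{equation}
Let $g(x)=\lambda x+\theta$ and $B_\lambda=\{b\in B:\lambda b\in B\}$, so that $\sum_\lambda|B_\lambda|\le N^2$.
The equations $\ell_{b',c'}=g\ell_{b,c}$ and $\ell_{b',c'}=\ell_{b,c}g$ both force $b'=\lambda b$. They then become, respectively,
\begin{align*}
\theta&=\sigma(\lambda b)c'-\lambda\sigma(b)c+s(\lambda b)-\lambda s(b),\\
\theta&=\big(\sigma(\lambda b)c'-\sigma(b)c+s(\lambda b)-s(b)\big)/b.
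\end{align*}
Choose one of these equations, and let $R_\lambda(\theta)$ count its solutions $(b,c,c')\in B_\lambda\times C\times C$.

Suppose that the coefficient of $c$ is an injective function of $b$.
Then, as $(b,c')$ varies, the right side runs through $N|B_\lambda|$ distinct affine maps in $c$.
Lemma \ref{lem:moments}(b) gives $\sum_\theta R_\lambda(\theta)^3\lesssim N^5|B_\lambda|$, and we sum over $\lambda$.

Injectivity fails only for the first equation with $\sigma=1$ and for the second with $\sigma=y$.
There the right side is $c'-\lambda c$ or $\lambda c'-c$, plus a function of $b$ and $\lambda$. By the triangle inequality in $\ell^3$,
\[\sum_\theta R_\lambda(\theta)^3\le|B_\lambda|^3\sum_{\ell\text{ of slope }\lambda}|\ell\cap(C\times C)|^3.\]
Summed over $\lambda$, the lines with fewer than $4\Theta$ points contribute $\ll N^4\cdot N^2\Theta^2\ll N^7$.
The other lines contribute $\lesssim N^3\cdot N^4$ by \eqref{eq:rich}. This proves \eqref{eq:third}.

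\emph{Pairs.}
Define $k(g)$ and $\mu(g)=|L\cap Lg|$ as in Lemma \ref{lem:linear}, and let $G_j=\{g:k(g)\ge j\}$.
This set is closed under inversion, and $|G_j|\ll N^4/j^3$ for $j\ge k_0/2$ by \eqref{eq:rich}.
Cauchy--Schwarz gives $\sum\mu(g)k(g)\ge|L|^2k_0$, and the terms with $k(g)<k_0/2$ contribute at most $|L|^2k_0/2$.
So there is a $k\in[k_0/2,N]$ for which the set $\Omega=\{(\ell,\ell')\in L^2:\ell^{-1}\ell'\in G_k\}$ has size $|\Omega|\gtrsim N^4k_0/k$.
By H\"older's inequality and \eqref{eq:third}, we also have $|\Omega|\lesssim N^{7/3}|G_k|^{2/3}\ll N^5/k^2$. Hence
\begin{equation}\label{eq:ksmall}
k\lesssim N/k_0.
\end{equation}

\emph{Triples.}
Let $W$ count the tuples $(\ell_0,\ell_1,\ell_2,a_1,a_2)$ with $(\ell_0,\ell_i)\in\Omega$ and $a_i\in A$ for $i=1,2$, and with $\ell_1(a_1)=\ell_2(a_2)$.
The pair $(\ell_0,\ell_1(a_1))$ takes at most $N^2|D|$ values, so
\[W\ge\frac{(N|\Omega|)^2}{N^2|D|}\gtrsim\frac{N^6k_0^3}{k^2}.\]
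Put $\mu(g_1,g_2)=\#\{\ell_0\in L:\ell_0g_1,\ell_0g_2\in L\}$. Then
\[W=\sum_{g_1,g_2\in G_k}\mu(g_1,g_2)\,k(g_1^{-1}g_2).\]
Two triples $(\ell_0,\ell_1,\ell_2)$ give the same $(g_1,g_2)$ exactly when one is a left translate of the other.
Thus $\sum\mu(g_1,g_2)^2\le\sum_g|L\cap gL|^3\lesssim N^7$, and
\[W^2\lesssim N^7Z,\qquad\text{where } Z=\sum_{g_1,g_2\in G_k}k(g_1^{-1}g_2)^2.\]

To bound $Z$, put $\Phi(j)=N^{15/2}j^{-9/2}+N^{10}j^{-6}/p$.
Since $k(g^{-1}g')$ counts the solutions of $g(a)=g'(a')$, Lemma \ref{lem:moments}(a) and Cauchy--Schwarz give, for $k\le j\le N$,
\begin{equation}\label{eq:mixed}
\sum_{g\in G_k,\,g'\in G_j}k(g^{-1}g')\lesssim\big(\Phi(k)\Phi(j)\big)^{1/2}.
\end{equation}
Taking $j=k$, we see that the terms of $Z$ with $k(g_1^{-1}g_2)<k$ contribute $\lesssim k\Phi(k)$.
Next consider the terms with $j\le k(g_1^{-1}g_2)<2j$, where $j\ge k$.
They give distinct pairs $(g,g')=(g_1^{-1},g_1^{-1}g_2)\in G_k\times G_j$ with $k(g^{-1}g')=k(g_2)\ge k$.
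By \eqref{eq:mixed} they contribute $\lesssim j^2(\Phi(k)\Phi(j))^{1/2}/k$, which is at most $k\Phi(k)$ because $j^4\Phi(j)$ is decreasing.
So $Z\lesssim k\Phi(k)$.

Comparing the two bounds on $W$, and using \eqref{eq:ksmall} and $k\ge k_0/2$, we find
\[k_0^6\lesssim N^{5/2}k^{1/2}+\frac{N^5}{kp}\lesssim\frac{N^3}{k_0^{1/2}}+\frac{N^5}{k_0p}.\]
Therefore $k_0\lesssim N^{6/13}$ or $k_0\lesssim(N^5/p)^{1/7}$, as required.
\end{proof}

The last lemma follows a similar plan, with differences of lines in place of quotients.
It needs one further observation: if many of these differences coincide, then $C$ has many popular differences.

\begin{lemma}\label{lem:square}
Let $f=xy+y^2+r(x)+z$, where $r$ is any function. If $N\le p^{1/2}$, then $|D|\gtrsim N^{59/39}$.
\end{lemma}
\begin{proof}
Here $\Theta\le2$. Put $k_0=N^2/|D|\le N$. We must show $k_0\lesssim N^{19/39}$, so we can assume $k_0\ge N^{19/39}$.
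For each $a\in A$, the expression $ab+b^2+c$ takes at most $|D|$ values on $B\times C$.

We say that a triple $\omega=(b_0,b,c)\in B\times B\times C$ with $b\ne b_0$ \emph{represents} the line
\[g_\omega(x)=(b-b_0)x+b^2-b_0^2+c.\]
Any other representation of the same line has the form
\begin{equation}\label{eq:reps}
\omega'=\big(b_0+e,\ b+e,\ c-2e(b-b_0)\big).
\end{equation}
In this proof, $\mu(g)$ is the number of representations of $g$, and $k(g)=\#\{a\in A:g(a)\in C\}$.

\emph{Rich lines.}
The sum $\sum\mu(g)k(g)$ counts the solutions of $ab+b^2+c=ab_0+b_0^2+c_0$ with $b\ne b_0$. By Cauchy--Schwarz it is at least $N^3(k_0-1)$.
Since $\sum\mu(g)\le N^3$, there are $k\ge k_0/4$ and $\mu\ge1$ such that the set $G$ of lines with $k\le k(g)<2k$ and $\mu\le\mu(g)<2\mu$ satisfies
\begin{equation}\label{eq:level}
|G|\mu\gtrsim N^3k_0/k,\qquad|G|\ll N^4/k^3,\qquad|G|\mu^2\gtrsim N^2k_0^2k.
\end{equation}
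The second bound is \eqref{eq:rich}, and the third follows from the first two.

The representations of $x\mapsto hx+\theta$ give distinct points $(b,c)$ on the line $2hb+c=\theta+h^2$, and this line determines $(h,\theta)$.
So $\sum\mu(g)^3\lesssim N^4$ by \eqref{eq:triples}.
H\"older's inequality and \eqref{eq:rich}, applied on dyadic ranges of $k(g)$, now give
\begin{equation}\label{eq:tail}
\sum_{g:\ k(g)\ge j}\mu(g)k(g)\lesssim N^4/j\qquad(j\ge8).
\end{equation}
In particular $k\lesssim N/k_0$.

We will also need the bound
\begin{equation}\label{eq:concurrent}
I=\#\{(a,g_1,g_2)\in A\times G\times G:g_1(a)=g_2(a)\}\lesssim N^{13/2}k^{-9/2}.
\end{equation}
Let $n=|G|$, and let $\rho(q)$ count the lines of $G$ through $q\in A\times\F$. Then $\sum\rho(q)=Nn$ and $\sum\rho(q)^2=I$.
Each line of $G$ has at least $k$ points in $A\times C$, so $\rho(q)\le N^2/(k-1)$.
For $\rho\ge4(1+n/p)$, the number of $q$ with $\rho(q)\ge\rho$ is both $\ll n^2/\rho^3+n/\rho$ and at most $Nn/\rho$. Hence
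\[I\lesssim Nn(1+n/p)+N^{1/2}n^{3/2}+nN^2/k.\]
This implies \eqref{eq:concurrent}, since $n\ll N^4/k^3$, $p\ge N^2$, and $N^{1/3}\le k\le N$.

\emph{Popular differences.}
Let $\delta(\theta)$ count the solutions of $c-c'=\theta$ in $C$, and let $\psi(\theta)$ count the solutions of $2(b_0'-b_0)(b-b_0)=\theta$ in $B$.
By \eqref{eq:reps} and Lemma \ref{lem:counts}(a), the number of pairs $(\omega,\omega')$ that represent the same line and whose last entries satisfy $\delta(c-c')<\Delta$ is at most
\[\sum_{\theta:\ \delta(\theta)<\Delta}\psi(\theta)\delta(\theta)\le\Big(\sum_\theta\psi(\theta)^2\Big)^{1/2}(N^2\Delta)^{1/2}\lesssim N^3\Delta^{1/2}.\]
By \eqref{eq:level}, we can choose $\Delta\gtrsim k_0^4k^2/N^2$ so that this number is at most $|G|\mu^2/2$.
Then at least $|G|\mu^2/2$ pairs $(\omega,\omega')$ represent the same line of $G$ and have $\delta(c-c')\ge\Delta$.
For each $g\in G$, pick the representation $\omega'$ that is the second member of the most such pairs, and let $c_g$ be its last entry. The set
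\[\Omega=\{\omega=(b_0,b,c):g_\omega\in G,\ \delta(c-c_{g_\omega})\ge\Delta\}\]
then has size $|\Omega|\ge|G|\mu/4\gtrsim N^3k_0/k$.

\emph{Triples.}
Consider the tuples $(a,\omega_1,\omega_2)\in A\times\Omega\times\Omega$ in which $\omega_1=(b_0,b_1,c_1)$ and $\omega_2=(b_0,b_2,c_2)$ share their first entry, and
\[ab_1+b_1^2+c_1=ab_2+b_2^2+c_2.\]
Write $g_i=g_{\omega_i}$, so that $g_1(a)=g_2(a)$.
By Cauchy--Schwarz, the number of these tuples is at least
\[W=\frac{(N|\Omega|)^2}{N^2|D|}\gtrsim\frac{N^4k_0^3}{k^2}.\]
We discard the $N|\Omega|$ tuples with $b_1=b_2$. They number at most $W/4$, because $N|\Omega|/W\lesssim k/k_0^2\lesssim N/k_0^3\le N^{-6/13}$.

In every other tuple, $(b_2,b_1,c_1)$ represents a line $g_3$ with $g_3(a)=c_2\in C$.
The tuple is determined by $b_0$, this representation, and $a$.
So by \eqref{eq:tail} there are $\lesssim N^5/j$ tuples with $k(g_3)\ge j$.
We choose $j$ with $8\le j\lesssim Nk^2/k_0^3$ so that these number at most $W/4$, and discard them too.

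Extend each remaining tuple by every $\tau$ for which $c_2+\tau\in C$ and $c_{g_2}+\tau\in C$.
By the definition of $\Omega$, this produces at least $W\Delta/2\gtrsim N^2k_0^7$ extended tuples.
Give each of them the label $(a,g_1,g_2,\tau)$. Since $\tau\in C-c_{g_2}$, there are at most $NI$ labels.

We now count the pairs of extended tuples with equal labels, using primes for the second member.
Put $e=b_0'-b_0$, and let $\tilde c=c_2+\tau$ and $\tilde c'=c_2'+\tau$, which both lie in $C$. By \eqref{eq:reps},
\[c_1-c_1'=2e(b_1-b_0),\qquad\tilde c-\tilde c'=2e(b_2-b_0).\]
So $(b_0,b_1,b_2,c_1,c_1',\tilde c,\tilde c')\in B^3\times C^4$ is a solution of
\[(c_1-c_1')(b_2-b_0)=(\tilde c-\tilde c')(b_1-b_0),\qquad b_1,b_2\ne b_0.\]
At most $N^5$ solutions have $c_1=c_1'$.
For the others, Cauchy--Schwarz over the ratio $(b_1-b_0)/(b_2-b_0)$, with Lemma \ref{lem:counts}(b) for $B$ and Lemma \ref{lem:counts}(c) for $C,C$, gives the bound $\lesssim(N^4\cdot N^6)^{1/2}=N^5$.
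A solution determines $e$ and $g_3$, and then there are fewer than $j$ choices of $a$.
These data determine $c_2=g_3(a)$ and $\tau=\tilde c-c_2$, and hence both extended tuples.
So there are $\lesssim jN^5$ pairs with equal labels.

A last application of Cauchy--Schwarz, together with \eqref{eq:concurrent}, gives
\[N^4k_0^{14}\lesssim NI\cdot jN^5\lesssim N^{27/2}k^{-5/2}k_0^{-3}.\]
As $k\ge k_0/4$, we conclude that $k_0^{39/2}\lesssim N^{19/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cases}]
Invertible affine changes of the individual variables preserve the sizes of $A,B,C$, so we use them freely.

(ii) and (iii). If the quadratic part of $f$ is a multiple of $xy+yz+zx$, then rescaling $x$ and translating $y$ puts $f$ in the form of Lemma \ref{lem:linear}.
Otherwise write $f=g(x,y)+h(x,z)$, with $g=xy+s(y)$ and $h=xz+r(x)+t(z)$. Then $E(f)$ counts the solutions of
\[g(a,b)-g(a',b')=h(a',c')-h(a,c).\]
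Cauchy--Schwarz over $a$, $a'$, and the common value gives $E(f)^2\le E_sE_t$.
Here $E_s$ is the energy of $g(x,y)-g(x,z)=x(y-z)+s(y)-s(z)$ on $A\times B\times B$, and $E_t$ is the energy of $x(y-z)+t(y)-t(z)$ on $A\times C\times C$.

If $\deg s=2$, then $s(y)-s(-z)$ is not a polynomial in $y+z$, so $E_s$ satisfies \eqref{eq:energy} by Lemma \ref{lem:linear}.
If $s(y)=s_1y+s_0$, we discard $a=-s_1$ and apply Lemma \ref{lem:moments}(a) to the maps $y\mapsto(a+s_1)(y-b)$, which gives $E_s\lesssim N^{9/2}$.
The same statements hold for $E_t$.
Thus $E(f)$ satisfies \eqref{eq:energy} in case (ii), and $E(f)\lesssim(N^{13/3}N^{9/2})^{1/2}=N^{53/12}$ in case (iii).
Both claims follow from $|D|\ge N^6/E(f)$.

(i). Let $r_2,s_2,t_2$ be the quadratic coefficients of $r,s,t$.
If they all equal $-1$, then the quadratic part of $f$ is $2(xy+yz+zx)$, and (ii) gives a stronger bound.
Otherwise we can permute the variables so that $r_2\ne-1$ and $s_2t_2\ne0$.
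Let $r_1$ be the linear coefficient of $r$, and let $\kappa^2=1+r_2$.
The substitution $(x,y,z)\mapsto(x/\kappa,\,\kappa y-r_1/2,\,\kappa z)$ puts $f$ in the form of Lemma \ref{lem:generic}. Hence $|D|\gtrsim N^{8/5}\Theta^{-1/5}$.

(iv) and (v). Suppose that $m=x(y+z)$ and $\deg s,\deg t\le1$. A translation of $x$ gives the form $xy+(x+\tau)z+\tilde r(x)$, and Lemma \ref{lem:affine} applies with $x$ and $y$ exchanged.

Suppose that $m=xy$. Then $t$ is not constant, so $|t(C)|\ge N/2$.
Replacing $C$ by $t(C)$ and passing to subsets of size $\lceil N/2\rceil$, we can assume $t(z)=z$.
If one of $r,s$, say $r$, has degree at most one, then a translation of $y$ gives the form $xy+z+\tilde s(y)$ of Lemma \ref{lem:affine}.
If both have degree two, then translating $x$ and rescaling $x$ and $y$ gives the form of Lemma \ref{lem:square}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
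Cases (i)--(v) cover every non-degenerate quadratic that is not exceptional. For $N\le p^{1/2}$, each gives an exponent of at least $59/39=3/2+1/78$.
\end{proof}

\section{Consequences of Theorem \ref{thm:cases}}

\begin{proof}[Proof of Corollary \ref{cor:one}]
Apply part (iv) to $xy+z$ on $A\times A\times A$ and on $A\times A^{-1}\times A$, and to $x(y+z)$ on $A\times A\times A$.
The inequality $N^{20/13}\le N^{9/7}p^{1/7}$ is equivalent to $N\le p^{13/23}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:two}]
We can assume that $\varepsilon<1/24$ and that $p$ is large in terms of $\varepsilon$.
Pass to subsets of size $N=\lceil p^{5/8+\varepsilon}\rceil\le p^{2/3}$, so that $\Theta\ll N^2/p$.
The proof of part (ii) shows that $E(f)$ satisfies \eqref{eq:energy}. Since $N^{4/3}\ge p^{5/6+4\varepsilon/3}$, this gives
\[E(f)\ll N^6/p+N^{14/3}p^{-1/6}(\log p)^{O(1)}\ll N^6/p.\]
Hence $|D|\ge N^6/E(f)\gg p$.
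\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AMRS} E. Aksoy Yazici, B. Murphy, M. Rudnev, and I. Shkredov, \emph{Growth estimates in positive characteristic via collisions}, Int. Math. Res. Not. (2017), 7148--7189.
\bibitem{F} W. Fulton, \emph{Intersection Theory}, second edition, Springer, 1998.
\bibitem{GS} V. Guruswami and M. Sudan, \emph{Improved decoding of Reed--Solomon and algebraic-geometry codes}, IEEE Trans. Inform. Theory 45 (1999).
\bibitem{LQH} Le Quang-Ham, \emph{A planar algebraic Zarankiewicz theorem over prime fields}, arXiv:2609.33327.
\bibitem{L} M. Lewko, \emph{A Szemer\'edi--Trotter theorem in arbitrary fields}, arXiv:2609.27023.
\bibitem{MX} C. Miao and R. Xie, \emph{The Szemer\'edi--Trotter estimate in finite field with its applications}, arXiv:2609.35190.
\bibitem{MPPRS} B. Murphy, G. Petridis, T. Pham, M. Rudnev, and S. Stevens, \emph{On the pinned distances problem in positive characteristic}, J. London Math. Soc. 105 (2022).
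\bibitem{PS1} J. Pach and M. Sharir, \emph{Repeated angles in the plane and related problems}, J. Combin. Theory Ser. A 59 (1992).
\bibitem{PS2} J. Pach and M. Sharir, \emph{On the number of incidences between points and curves}, Combin. Probab. Comput. 7 (1998).
\bibitem{PRRW} G. Petridis, O. Roche-Newton, M. Rudnev, and A. Warren, \emph{An energy bound in the affine group}, arXiv:1911.03401.
\bibitem{PVZ} T. Pham, L. A. Vinh, and F. de Zeeuw, \emph{Three-variable expanding polynomials and higher-dimensional distinct distances}, Combinatorica 39 (2019).
\bibitem{Ph} P. Philippon, \emph{Lemmes de z\'eros dans les groupes alg\'ebriques commutatifs}, Bull. Soc. Math. France 114 (1986).
\bibitem{Raz} O. E. Raz, \emph{Expansion of trivariate polynomials using proximity}, arXiv:2510.12191.
\bibitem{RN} O. Roche-Newton, \emph{An improved bound for the size of the set $A/A+A$}, SoCG 2018, LIPIcs 99.
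\bibitem{RRS} O. Roche-Newton, M. Rudnev, and I. Shkredov, \emph{New sum-product type estimates over finite fields}, Adv. Math. 293 (2016).
\bibitem{RSW} O. Roche-Newton, C. Schildkraut, and A. Warren, \emph{More sum-product type counterexamples: products with shifts and $AA+A$}, arXiv:2606.24583.
\bibitem{R} M. Rudnev, \emph{On the number of incidences between points and planes in three dimensions}, Combinatorica 38 (2018).
\bibitem{RS} M. Rudnev and I. Shkredov, \emph{On the growth rate in $SL_2(\F_p)$, the affine group and sum-product type implications}, Mathematika 68 (2022), 738--783.
\bibitem{SS} T. Schoen and I. Shkredov, \emph{On sumsets of convex sets}, Combin. Probab. Comput. 20 (2011).
\bibitem{SW} S. Stevens and A. Warren, \emph{On sum sets and convex functions}, Electron. J. Combin. 29 (2022).
\bibitem{Z} F. de Zeeuw, \emph{A short proof of Rudnev's point-plane incidence bound}, arXiv:1612.02719.
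\bibitem{Zh1} Y. Zhi, \emph{Incidence methods for algebraic expanders over arbitrary fields}, arXiv:2611.24034.
\bibitem{Zh2} Y. Zhi, \emph{M\"obius expansion and pointwise energy transfer over arbitrary fields}, arXiv:2611.26661.
\end{thebibliography}

\end{document}
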